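\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SN}{{\mathbb S}^{n-1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Glazman's problem for polyharmonic operators]{Glazman's problem for the
polyharmonic operator $(-\Delta)^m-V$: stability outside a compact set and
finiteness of the Morse index}
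\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study whether an operator $(-\Delta)^m-V$ in $\R^n$ which is nonnegative
outside a compact set must have finite Morse index. This is known for $n=1$ and,
by the solution of a conjecture of Glazman, for $m=1$. We prove that it is false
for every $m\ge2$ and $n\ge2$: there is a nonnegative operator which acquires
infinitely many negative eigenvalues under every nontrivial attractive
perturbation. On the other hand, we prove that it is true for all $m$ and $n$ if
$V\ge0$ near infinity or if $V=O(|x|^{-2m})$, and that this decay rate is optimal.
As a consequence, a solution of $(-\Delta)^mu=f(u)$ with $f$ nondecreasing is
stable outside a compact set if and only if it has finite Morse index.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the negative spectrum of the polyharmonic Schr\"odinger
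operator
\begin{equation}\label{eq:op}
(-\Delta)^m-V \qquad \text{in } \R^n\, ,
\end{equation}
where $V$ is real and locally bounded. If \eqref{eq:op} has finite Morse index,
then its quadratic form is nonnegative on test functions supported outside some
compact set. The latter property is called nonoscillation in the linear theory
and stability outside a compact set in the nonlinear one. Our subject is the
converse, which we call Glazman's problem: {\it does stability outside a compact
set imply finiteness of the Morse index?}

For $n=1$ the answer is positive for every $m$, see \cite{Gl}, because cutting
the line at a point costs only finitely many linear conditions. This argument is
not available in several variables. For second order operators the statement was
known as a conjecture of Glazman and it was proved by Piepenbrink \cite{Pi}. For
weaker assumptions on the coefficients see \cite{Al81,MP}, and for complete
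Riemannian manifolds see Fischer-Colbrie \cite{FC} and Devyver \cite{De}. These
results go through a positive solution near infinity, a tool which is specific
to second order equations.

For higher order operators in several variables, Allegretto obtained sufficient
conditions for nonoscillation \cite{Al76} and for finiteness of the lower
spectrum \cite{Al79}. For bounds on the number of eigenvalues in terms of the
size of $V$ see \cite{NR,Ro} and the references therein. Both notions also occur
in the classification of entire solutions of higher order Lane--Emden and
Gelfand equations, see for instance \cite{DDWW,DGGW}. If stability holds with a
margin, that is for $(1+\eps)V$, then a standard localization gives finiteness
of the index. Without such a margin the problem has, to our knowledge, remained
open whenever $m\ge2$ and $n\ge2$.

As a first result, we show that the answer is negative for all these values of
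$m$ and $n$, see Theorem \ref{t:counter}. We construct a smooth $V$ such that
\eqref{eq:op} is nonnegative on the whole $\R^n$, while $V+U$ has infinite index
for every continuous $U\ge0$, $U\not\equiv0$, however small its size and its
support. Thus for $m\ge2$ finiteness of the negative spectrum is not determined
by the potential near infinity. The function $|x|^{2m}V(x)$ may grow as slowly as
we please.

Our second purpose is to recover a positive answer under natural assumptions. In
Theorem \ref{t:positive} we do so when $|x|^{2m}V$ is bounded, so that the
threshold of decay is determined exactly. We also do so when $V\ge0$ near
infinity, with no assumption on its size there. This covers the linearizations of
the Gelfand and Lane--Emden equations of every order, see Corollary
\ref{c:nonlinear}.

Let us describe the proofs. The Emden transformation turns $(-\Delta)^m$ into an
autonomous operator on a cylinder and dilations into translations. When $m\ge2$, a
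potential which oscillates rapidly in an angular variable can have a ground state
containing no spherical harmonics of low degree. We show that this property
survives perturbations if the potential is suitably adjusted. This is a
transversality argument in the spirit of Arnold and Colin de Verdi\`ere
\cite{CdV}. Placing such potentials at larger and larger scales, we create one
new negative direction at each step, orthogonal to the previous ones. The
positive results come from a comparison between two Green functions given by
Boggio's formula, and from a Carleman estimate with a power weight. For the latter
we use Taylor remainders of the fundamental solution, as Sawyer \cite{Sa} did for
the Laplacian.

The plan of the paper is the following. Section \ref{s:results} contains the
statements and Section \ref{s:emden} the properties of the operator on the
cylinder. The counterexample is constructed in Sections
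\ref{s:wells}--\ref{s:counter}. Sections \ref{s:boggio}--\ref{s:end} contain the
proofs of the positive results. The classical facts that we use are collected in
the appendix.

\section{Stability outside a compact set and Morse index}\label{s:results}

Throughout the paper $m\ge2$ and $n\ge2$. We denote by $B_R$ the ball of radius
$R$ centered at the origin and by $D^m\varphi$ the tensor of all derivatives
$\partial_{i_1}\cdots\partial_{i_m}\varphi$. For $V\in L^\infty_{\rm loc}(\R^n)$ we
put
\[
E(\varphi):=\int_{\R^n}|D^m\varphi|^2dx\, ,\qquad
Q_V(\varphi):=E(\varphi)-\int_{\R^n}V\varphi^2dx\, ,
\]
so that $E(\varphi)=\int\varphi(-\Delta)^m\varphi$ for test functions. A quadratic
form and its bilinear form are denoted by the same letter.

\begin{definition}
A potential $V$ is stable outside a compact set $\Sigma$ if $Q_V(\varphi)\ge0$ for
any $\varphi\in C^\infty_c(\R^n\setminus\Sigma)$. Its Morse index $\ind(V)$ is the
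supremum of the dimensions of the subspaces of $C^\infty_c(\R^n)$ on which $Q_V$ is
negative definite.
\end{definition}

If $V$ vanishes at infinity then $\ind(V)$ is the number of negative eigenvalues
of \eqref{eq:op} in $L^2(\R^n)$. We begin with the negative result.

\begin{theorem}\label{t:counter}
Let $m\ge2$, $n\ge2$ and let $\omega(r)\to+\infty$ as $r\to+\infty$. Then there
exists $V\in C^\infty(\R^n)$, vanishing at infinity, such that:
\begin{itemize}
\item[(i)] $|V(x)|\le\omega(|x|)\,|x|^{-2m}$ for $|x|$ large;
\item[(ii)] $Q_V(\varphi)\ge0$ for any $\varphi\in C^\infty_c(\R^n)$;
\item[(iii)] $\ind(V+U)=+\infty$ for any continuous $U\ge0$, $U\not\equiv0$.
\end{itemize}
In particular, if such a $U$ has compact support, then $V+U$ is stable outside
${\rm supp}\,U$ and $(-\Delta)^m-V-U$ has infinitely many negative eigenvalues.
\end{theorem}

In the opposite direction we prove

\begin{theorem}\label{t:positive}
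Let $\rho,\Lambda>0$. Let $V\in L^\infty_{\rm loc}(\R^n)$ be stable outside
$\overline B_\rho$, with $|V|\le\Lambda\rho^{-2m}$ in $B_{8\rho}$. Suppose that one
of the following conditions holds in $\R^n\setminus \overline B_\rho$:
\begin{itemize}
\item[(i)] $V\ge0$;
\item[(ii)] $|V(x)|\le\Lambda|x|^{-2m}$;
\item[(iii)] $V(x)\ge-\Lambda|x|^{-2m}$, and $n<2m$.
\end{itemize}
Then $\ind(V)$ is bounded by a constant depending only on $m$, $n$ and $\Lambda$.
\end{theorem}

The two theorems together give the exact threshold of decay.

\begin{corollary}\label{c:sharp}
Let $\omega$ be positive and nondecreasing. Stability outside a compact set is
equivalent to finiteness of the Morse index for all
$V\in L^\infty_{\rm loc}(\R^n)$ satisfying $|V(x)|\le\omega(|x|)|x|^{-2m}$ near
infinity, if and only if $\omega$ is bounded.
\end{corollary}

Stability and Morse index of a solution of $(-\Delta)^mu=f(u)$ are by definition
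those of the potential $f'(u)$. The next statement applies in particular to
$f(u)=e^u$ and $f(u)=|u|^{p-1}u$, $p>1$.

\begin{corollary}\label{c:nonlinear}
Let $u\in C^{2m}(\R^n)$ solve $(-\Delta)^mu=f(u)$, where $f$ is $C^1$ and
nondecreasing on an interval containing the range of $u$. Then $u$ is stable
outside a compact set if and only if it has finite Morse index.
\end{corollary}

\begin{problem}{\rm Our results leave two questions open.
\begin{itemize}
\item[(i)] Can the restriction $n<2m$ be removed from Theorem \ref{t:positive}
(iii)?
\item[(ii)] Does Corollary \ref{c:nonlinear} fail for some nonmonotone $f$?
\end{itemize}}
\end{problem}

\section{An autonomous operator on the cylinder}\label{s:emden}

We use the Emden transformation, as is done for Hardy--Rellich inequalities in
\cite{CM,FF}. Let $\cC:=\R\times\SN$, $h:=m-\frac n2$ and
\[
T\varphi(t,\theta):=e^{-ht}\varphi(e^t\theta)\, ,\qquad
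\widetilde V(t,\theta):=e^{2mt}V(e^t\theta)\, .
\]
Given a function $w$ on $\cC$, let $w_\ell$ be its component along the spherical
harmonics of degree $\ell$ and let $\Pi_Lw:=\sum_{\ell\le L}w_\ell$. If $Y$ is a
spherical harmonic of degree $\ell$, then
$-\Delta(|x|^aY)=(\ell-a)(\ell+a+n-2)|x|^{a-2}Y$. Hence
$T(|x|^{2m}(-\Delta)^m\varphi)=PT\varphi$, where
\begin{equation}\label{eq:symbol}
(Pw)_\ell=P_\ell(\partial_t)w_\ell\, ,\qquad
P_\ell(\zeta):=\prod_{j=0}^{m-1}\big[(\ell-h+2j)^2-\zeta^2\big]\, .
\end{equation}
For $\varphi\in C^\infty_c(\R^n\setminus\{0\})$ and $w=T\varphi$ we have
\begin{equation}\label{eq:form}
Q_V(\varphi)=\int_\cC\big(wPw-\widetilde Vw^2\big)\, .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\cC)$ and, using the unitary Fourier
transform in $t$, we put
$\|w\|_{H^k}^2:=\sum_\ell\int_\R(1+\ell^2+\xi^2)^k\|\widehat w_\ell(\xi)\|^2_{L^2(\SN)}d\xi$.
The operator $P^\tau:=e^{-\tau t}Pe^{\tau t}$ has symbol $P_\ell(\tau+i\xi)$.

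\begin{lemma}\label{l:symbol}
The polynomials $P_\ell$ have the following properties.
\begin{itemize}
\item[(i)] For any $\tau>0$ there is $L_\tau$ such that
${\rm Re}\,P_\ell(\sigma+i\xi)\ge\frac12(1+\ell^2+\xi^2)^m$ for $\ell>L_\tau$,
$\sigma\in[-\tau,\tau]$ and $\xi\in\R$.
\item[(ii)] $P_\ell(i\xi)+1$ is comparable with $(1+\ell^2+\xi^2)^m$, and
$P_\ell(i\xi)\ge(\ell-m)^{2m}$ if $\ell\ge m$.
\item[(iii)] If $\tau>0$ and $\tau+h\in\N+\frac12$, then $P^\tau$ is an isomorphism
from $H^{k+2m}(\cC)$ onto $H^k(\cC)$ for any $k\in\Z$, and
$\|(P^\tau)^{-1}f\|\le(2/\tau)^m\|f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
The ratio $P_\ell(\sigma+i\xi)/(1+\ell^2+\xi^2)^m$ tends to $1$ as
$\ell+|\xi|\to\infty$, uniformly for bounded $\sigma$. Together with
\eqref{eq:symbol} this gives (i) and (ii). In (iii) put $a=\ell-h+2j$. Since
$2h\in\Z$, both $a-\tau$ and $a+\tau$ belong to $\Z+\frac12$, and one of them has
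modulus at least $\tau$. Hence $|P_\ell(\tau+i\xi)|\ge(\tau/2)^m$ and (iii)
follows.
\end{proof}

\section{Ground states with vanishing moments}\label{s:wells}

Let $\cL:=P+1$, $H:=H^m(\cC)$ and $q(w):=\langle\cL w,w\rangle$. By Lemma
\ref{l:symbol} (ii), $q^{1/2}$ is an equivalent norm on $H$. Put
$\cO:=(-1,1)\times\SN$ and
\[
q_W(w):=q(w)-\int_\cO Ww^2\qquad\text{for } W\in C^\infty_c(\cO)\, .
\]
The kernel of $q_W$ is the space of solutions $u\in H$ of $\cL u=Wu$. It is finite
dimensional, its elements are smooth, and none of them except $0$ vanishes
identically in $\cO$.

We fix $L\in\N$ and we denote by $\cY_L$ the space of all solutions of $\cL y=0$ in
$\cC$ with $y=\Pi_Ly$. They are exponential polynomials in $t$ and
$\dim\cY_L<\infty$. The next lemma is the point where $m\ge2$ is needed.

\begin{lemma}\label{l:ring}
There exists $W_0\in C^\infty_c(\cO)$ such that $q_{W_0}\ge0$, the kernel $\cN$ of
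$q_{W_0}$ is nontrivial and $\int W_0uy=0$ for any $u\in\cN$, $y\in\cY_L$.
\end{lemma}

\begin{proof}
Write $\theta_1+i\theta_2=re^{i\phi}$ for $\theta\in\SN$. Fix $a\in C^\infty_c(\cO)$
depending only on $(t,r)$, with $0\le a\le1$, $a=0$ for $r\le\frac14$, and $a=1$ for
$|t|\le\frac12$, $r\ge\frac12$. For a large integer $N$ let
\[
W:=(2N)^{2m}a^2\Big(\frac25\cos2N\phi-\frac18\Big)\, .
\]
Fix a nonzero $g\in C^\infty_c(-\frac12,\frac12)$ and let $w$ be the multiple of
$g(t)r^N\cos N\phi$ with $\|w\|=1$. Since $r^N\cos N\phi$ is a spherical harmonic of
degree $N$ which concentrates at $r=1$, as $N\to\infty$ we have
\[
q(w)=N^{2m}(1+o(1))\, ,\qquad \int Ww^2=(2N)^{2m}\Big(\frac15-\frac18+o(1)\Big)\, .
\]
As $4^m\cdot\frac3{40}\ge\frac65$, for $N$ large we get
\[
\lambda:=\max_{w\in H\setminus\{0\}}\frac{\int Ww^2}{q(w)}>1\, ,
\]
the maximum being achieved by compactness. Put $W_0:=W/\lambda$. Then
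$q_{W_0}\ge0$ and $\cN\neq\{0\}$.

For $k\in\Z$ let $H_k$ be the subspace of the complexification of $H$ whose
elements contain only Fourier modes $e^{ij\phi}$ with $j\equiv k$ mod $2N$. These
spaces give a decomposition which is orthogonal for the Hermitian forms $q$ and
$q_W$. We claim that $q_W\ge0$ on $H_k$ if $|k|\le L$ and $N$ is large. Write
$w\in H_k$ as $w'+w''$, where $w'$ is the mode $j=k$. A spherical harmonic of
degree $\ell$ contains only modes $|j|\le\ell$, so $w''$ contains only harmonics of
degree at least $2N-L$. Put $\alpha:=\|aw'\|$ and $\beta:=\|aw''\|$. By Lemma
\ref{l:symbol} (ii), for $N$ large,
\[
q(w)\ge q(w'')\ge(2N-L-m)^{2m}\beta^2\ge\tfrac{39}{40}(2N)^{2m}\beta^2\, .
\]
Since $a|w'|$ does not depend on $\phi$, we also have
\[
\int a^2|w|^2=\alpha^2+\beta^2\, ,\qquad
\int a^2|w|^2\cos2N\phi\le\sqrt2\,\alpha\beta+\beta^2\, .
\]
Therefore
\[
(2N)^{-2m}q_W(w)\ge\frac18\alpha^2-\frac{2\sqrt2}5\alpha\beta+\frac7{10}\beta^2\ge0\, ,
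\]
because $\frac8{25}<\frac7{20}$. This proves the claim.

It follows that $q_{W_0}\ge(1-\lambda^{-1})q$ on $H_k$ for $|k|\le L$. Hence any
$u\in\cN$ has no component in these spaces, and the same is true of $W_0u$. As the
elements of $\cY_L$ contain only modes $|j|\le L$, the lemma follows.
\end{proof}

We now study how this property depends on the potential. Functions in $L^2(\cO)$
are extended by zero, and $Kf:=(\cL^{-1}f)|_\cO$ defines a compact self-adjoint
operator on $L^2(\cO)$. Consider
\[
\Phi:L^2(\cO)\times C^\infty_c(\cO)\to L^2(\cO)\times\cY_L^*\, ,\qquad
\Phi(v,W):=\Big(v-K(Wv),\ y\mapsto\int Wvy\Big)\, .
\]
If $\Phi(v,W)=0$, we identify $v$ with its extension $\cL^{-1}(Wv)$, which lies in
the kernel of $q_W$.

\begin{lemma}\label{l:onto}
Let $\Phi(u,W)=0$ and $u\ne0$. There is a finite dimensional space $\cS$ of smooth
functions, containing the kernel of $q_W$, such that:
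\begin{itemize}
\item[(i)] $D_W\Phi(u,W)\psi$ belongs to the range of $D_v\Phi(u,W)$ if and only
if $\int\psi uw=0$ for any $w\in\cS$;
\item[(ii)] the map $\psi\mapsto(w\mapsto\int\psi uw)$ sends some finite
dimensional space $\cW\subset C^\infty_c(\cO)$ onto $\cS^*$, and $D\Phi(u,W)$
restricted to $L^2(\cO)\times\cW$ is onto.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $D_v\Phi(u,W)$ is Fredholm. A pair $(g,y)\in L^2(\cO)\times\cY_L$
annihilates its range if and only if
\[
g=Ww\, ,\qquad\text{where } w:=\cL^{-1}g-y\, .
\]
Let $\cS$ be the space of these functions $w$. They solve $\cL w=Ww$ in $\cC$, each
of them determines its pair $(g,y)$, and those with $y=0$ form the kernel of
$q_W$. The pairing of $(g,y)$ with $D_W\Phi(u,W)\psi$ equals $-\int\psi uw$, which
proves (i). If this integral vanishes for all $\psi\in C^\infty_c(\cO)$, then $w=0$
on the nonempty open set $\cO\cap\{u\ne0\}$. Hence $w\equiv0$ by Proposition
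\ref{p:ucp}, applied to $T^{-1}w$. This proves (ii).
\end{proof}

\begin{lemma}\label{l:simple}
There exist $W_*\in C^\infty_c(\cO)$ and $u_*\ne0$ such that $\Phi(u_*,W_*)=0$,
$q_{W_*}\ge0$ and the kernel of $q_{W_*}$ is $\R u_*$.
\end{lemma}

\begin{proof}
Let $W_0$ and $\cN$ be as in Lemma \ref{l:ring}. We may suppose that
$d:=\dim\cN\ge2$. The evaluations at points of $\cO$ span $\cN^*$. Choose
$p_1,\dots,p_{d-1}\in\cO$ giving independent evaluations, let
$u_0\in\cN\setminus\{0\}$ vanish at these points and write
$\cN=\R u_0\oplus\cN'$. Let $\cS$ and $\cW$ be given by Lemma \ref{l:onto} at
$(u_0,W_0)$.

The measure $\sum_i\delta_{p_i}$ vanishes on $u_0w$ for $w\in\cS$ and it is positive
on $v^2$ for $v\in\cN'\setminus\{0\}$. We mollify it and we correct the result by a
small element of $\cW$, using Lemma \ref{l:onto} (ii). This gives
$\psi\in C^\infty_c(\cO)$ with
\[
\int\psi u_0w=0\quad\text{for any } w\in\cS\, ,\qquad
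\int\psi v^2>0\quad\text{for any } v\in\cN'\setminus\{0\}\, .
\]
By Lemma \ref{l:onto} (i) there is $\dot u$ with
$D\Phi(u_0,W_0)(\dot u,-\psi)=0$. The restriction of $\Phi$ to
$L^2(\cO)\times(W_0+\cW+\R\psi)$ is a submersion at $(u_0,W_0)$. Hence its zero set
contains a curve $(u_\eps,W_\eps)$ through this point with
$W_\eps=W_0-\eps\psi+o(\eps)$.

The form $q_{W_0}$ is coercive on the $q$-orthogonal complement $\cN^\perp$. For
$v\in\cN'$, $v'\in\cN^\perp$ and small $\eps>0$ we thus have
\[
q_{W_\eps}(v+v')\ge c\|v'\|_{H^m}^2+c\eps\|v\|_{H^m}^2-C\eps\|v\|_{H^m}\|v'\|_{H^m}\, .
\]
So for small $\eps>0$ the form $q_{W_\eps}$ is positive definite on the hyperplane
$\cN'\oplus\cN^\perp$. Its kernel contains $u_\eps\ne0$, which therefore spans a
complement of this hyperplane. The pair $(u_\eps,W_\eps)$ has the required
properties.
\end{proof}

\section{Proof of Theorem \ref{t:counter}}\label{s:counter}

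Fix a smooth positive function $b$ on $\R^n$ with $b(x)=|x|^{-2m}$ for $|x|\ge1$.
Let $X$ be the Hilbert space of all $\varphi\in H^m_{\rm loc}(\R^n)$ with
$\|\varphi\|_X^2:=E(\varphi)+\int b\varphi^2<\infty$. Interpolation on dyadic annuli
gives
\begin{equation}\label{eq:X}
\sum_{j=0}^m\int_{\R^n}(1+|x|)^{2j-2m}|D^j\varphi|^2dx\le C\|\varphi\|_X^2\, ,
\end{equation}
and hence $C^\infty_c(\R^n)$ is dense in $X$. We say that $V$ is {\it admissible}
if $V+b\in C^\infty_c(\R^n)$ and $Q_V$ is coercive on $X$. We put
$A_s:=\{e^{s-1}<|x|<e^{s+1}\}$.

\begin{lemma}\label{l:glue}
Let $V$ be admissible and let $Z\subset X$ be a finite dimensional space of
functions which solve $(-\Delta)^mz=Vz$ outside a compact set. Then there exist
$M>0$ and arbitrarily large $s$ with the following property. There are
$F\in C^\infty_c(A_s)$ and $u\in X\setminus\{0\}$ such that $|F|\le M|x|^{-2m}$,
$Q_{V+F}\ge0$ on $X$ and
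\[
Q_{V+F}(u,\varphi)=0\quad\text{for any }\varphi\in X\, ,\qquad
Q_V(u,z)=0\quad\text{for any } z\in Z\, .
\]
\end{lemma}

\begin{proof}
Put $T_s\varphi(t,\theta):=T\varphi(t+s,\theta)$. All limits below are taken along
sequences $s\to+\infty$. We proceed in four steps.

{\bf Step 1.} Let $\{\varphi_s\}$ be bounded in $X$. By \eqref{eq:X}, along a
subsequence $T_s\varphi_s$ converges weakly in $H^m_{\rm loc}(\cC)$, and strongly in
$L^2(\cO)$, to some $w\in H$. For $\psi\in C^\infty_c(\cC)$ and $s$ large we have
$Q_V(T_s^{-1}\psi)=q(\psi)$ and
$Q_V(\varphi_s,T_s^{-1}\psi)=\int T_s\varphi_s\,\cL\psi$. Using the Cauchy--Schwarz
inequality for $Q_V$ we infer
\begin{equation}\label{eq:limit}
Q_V(\varphi_s,T_s^{-1}\psi)\to q(w,\psi)\, ,\qquad q(w)\le\liminf Q_V(\varphi_s)\, .
\end{equation}
For $f\in L^2(\cO)$ and $s\ge1$ define $J_sf\in X$ and $K_sf\in L^2(\cO)$ by
\[
Q_V(J_sf,\varphi)=\int_\cO f\,T_s\varphi\quad\text{for any }\varphi\in X\, ,\qquad
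K_sf:=(T_sJ_sf)|_\cO\, .
\]
The operators $J_s$ are uniformly bounded. If $f_s\rightharpoonup f$ in $L^2(\cO)$,
then \eqref{eq:limit} with $\varphi_s=J_sf_s$ shows that $K_sf_s\to Kf$ strongly.
Since $K$ is compact, it follows that $K_s\to K$ in operator norm.

{\bf Step 2.} Fix $t_0$ such that $\cL Tz=0$ in $\{t>t_0\}$ for all $z\in Z$. The
last condition of the lemma amounts to $\int Fuz=0$, which is automatic for large
$s$ if $Tz=0$ in $\{t>t_0\}$. Passing to a complement, we may assume that $Z$
contains no such $z\ne0$. Then there is $L_0$ such that
$z\mapsto\Pi_{L_0}Tz|_{\{t>t_0\}}$ is injective on $Z$. Its values are restrictions
of elements of $\cY_{L_0}$. Translations act on this finite dimensional space as a
one-parameter group, so for some $c,\sigma>0$ and all large $s$
\begin{equation}\label{eq:lower}
\|T_sz\|_{L^2(\cO)}\ge\|\Pi_{L_0}T_sz\|_{L^2(\cO)}\ge ce^{-\sigma s}\|z\|_X
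\qquad\text{for any } z\in Z\, .
\end{equation}
Let $\tau:=\sigma+1$ and fix an integer $L\ge L_\tau$. Let $\chi(t)$ be smooth, with
$\chi=0$ for $t\le t_0+1$ and $\chi=1$ for $t\ge t_0+2$. Then $\chi Tz\in H$ and
$g:=\cL(\chi Tz)\in C^\infty_c(\cC)$. The Fourier transform of $(\chi Tz)_\ell$ is
$\widehat g_\ell(\xi)/(P_\ell(i\xi)+1)$. For $\ell>L$ the denominator has modulus at
least $1$ in the strip $|{\rm Im}\,\xi|\le\tau$, by Lemma \ref{l:symbol} (i).
Shifting the line of integration we get
\[
\|e^{\tau t}(1-\Pi_L)(\chi Tz)\|\le\|e^{\tau t}g\|\le C\|z\|_X\, .
\]
Together with \eqref{eq:lower} this yields
$\|(1-\Pi_L)T_sz\|_{L^2(\cO)}\le Ce^{-s}\|T_sz\|_{L^2(\cO)}$. Let $k:=\dim Z$ and
let $y_1^s,\dots,y_k^s$ be an orthonormal basis of $(T_sZ)|_\cO\subset L^2(\cO)$.
Along a subsequence these functions converge in $L^2(\cO)$ to the restrictions of
linearly independent elements $y_1,\dots,y_k$ of $\cY_L$.

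{\bf Step 3.} For this $L$ take $(u_*,W_*)$ from Lemma \ref{l:simple} and the
corresponding $\cW$ from Lemma \ref{l:onto}. On $L^2(\cO)\times(W_*+\cW)$ define
\[
\Psi_s(v,W):=\Big(v-K_s(Wv),\ \int Wvy_1^s,\dots,\int Wvy_k^s\Big)
\in L^2(\cO)\times\R^k\, .
\]
By Steps 1 and 2, $\Psi_s$ converges in $C^1$ on bounded sets to a map $\Psi$, which
is $\Phi$ followed by a linear surjection. Hence $\Psi$ vanishes at
$p_*:=(u_*,W_*)$ and $D\Psi(p_*)$ has a bounded right inverse $S$. Given any
sufficiently small closed ball about $0$, the map $e\mapsto e-\Psi_s(p_*+Se)$ is a
contraction of it for $s$ large. We obtain zeros $(v_s,W_s)$ of $\Psi_s$ converging
to $p_*$. Put
\[
F(x):=|x|^{-2m}\,W_s\big(\log|x|-s,\,x/|x|\big)\, ,\qquad u:=J_s(W_sv_s)\, .
\]
For $s$ large, $|F|\le M|x|^{-2m}$ with $M:=\|W_*\|_\infty+1$, and $T_su=v_s\ne0$ in
$\cO$. Moreover
\[
Q_V(u,\varphi)=\int_\cO W_sv_s\,T_s\varphi=\int_{\R^n}Fu\varphi\,dx
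\qquad\text{for any }\varphi\in X\, ,
\]
and this vanishes for $\varphi\in Z$.

{\bf Step 4.} We claim that for $s$ large $Q_{V+F}$ is positive definite on the
hyperplane $\{\varphi\in X:\int_\cO u_*T_s\varphi=0\}$. Otherwise, along a
subsequence, there are $\varphi_s$ in these hyperplanes with
$1=Q_V(\varphi_s)\le\int W_s(T_s\varphi_s)^2$. The limit $w$ of Step 1 satisfies
$q(w)\le1\le\int W_*w^2$. Thus $w$ is a nonzero element of the kernel of
$q_{W_*}$ with $\int_\cO u_*w=0$, in contradiction with Lemma \ref{l:simple}. Since
$u\ne0$ lies in the kernel of $Q_{V+F}$, it spans a complement of the hyperplane.
Hence $Q_{V+F}\ge0$ on $X$.
\end{proof}

\begin{lemma}\label{l:step}
Let $V$ be admissible and let $U\in C^\infty_c(\R^n)$, $U\ge0$, $U\not\equiv0$.
Suppose that $\ind(V+U)\ge k$ for an integer $k\ge0$. Then there exists $M>0$ such
that for arbitrarily large $s$ one can find $F\in C^\infty_c(A_s)$ with
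$|F|\le M|x|^{-2m}$, $V+F$ admissible and $\ind(V+F+U)\ge k+1$.
\end{lemma}

\begin{proof}
Let $Z_0\subset C^\infty_c(\R^n)$ be a space of dimension $k$ on which $Q_{V+U}$ is
negative definite. For $\psi\in Z_0$ define $z_\psi\in X$ by
$Q_V(z_\psi,\varphi)=\int U\psi\varphi$ for any $\varphi\in X$. We apply Lemma
\ref{l:glue} to $Z:=\{z_\psi:\psi\in Z_0\}$, with $s$ so large that the elements of
$Z_0$ vanish in $A_s$. Then $Q_{V+F+U}=Q_{V+U}$ on $Z_0$ and, for $\psi\in Z_0$,
\[
Q_{V+F+U}(u,\psi)=-\int Uu\psi=-Q_V(u,z_\psi)=0\, ,\qquad
Q_{V+F+U}(u)=-\int Uu^2<0\, .
\]
The strict inequality follows from Proposition \ref{p:ucp}. Hence $Q_{V+F+U}$ is
negative definite on $Z_0\oplus\R u$. By density and continuity,
$\ind(V+(1-\delta)F+U)\ge k+1$ for small $\delta>0$. On the other hand
\[
Q_{V+(1-\delta)F}=\delta Q_V+(1-\delta)Q_{V+F}\ge\delta Q_V\, ,
\]
so the function $(1-\delta)F$ has the required properties.
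\end{proof}

{\it End of the proof of Theorem \ref{t:counter}.} We may assume $\omega(r)\le r$,
so that (i) implies that $V$ vanishes at infinity. Choose a countable family of
nontrivial nonnegative test functions such that any continuous $U\ge0$,
$U\not\equiv0$, dominates one of them. Let $U_1,U_2,\dots$ be a sequence of members
of this family in which each member occurs infinitely often. Let $\nu_j$ be the
number of indices $i\le j$ with $U_i=U_j$.

Starting from $V_0:=-b$, we construct admissible potentials $V_j=V_{j-1}+F_j$ and
spaces $Z_j\subset C^\infty_c(\R^n)$ of dimension $\nu_j$ on which $Q_{V_j+U_j}$ is
negative definite. We require that $F_j\in C^\infty_c(A_{s_j})$ with
$s_j\ge s_{j-1}+2$, $s_0:=0$, that the elements of $Z_1,\dots,Z_{j-1}$ vanish in
$A_{s_j}$, and that $|V_j|\le\omega(|x|)|x|^{-2m}$ in $A_{s_j}$. Once the first $j-1$
steps are done we have $\ind(V_{j-1}+U_j)\ge\nu_j-1$, and Lemma \ref{l:step}
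provides $F_j$ and $Z_j$. All requirements are met for $s_j$ large, because $M$ does
not depend on $s_j$ and $\omega\to+\infty$.

The potential $V:=-b+\sum_jF_j$ is smooth and satisfies (i). On any compact set it
coincides with some $V_j$, which gives (ii). Finally $Q_{V+U_j}=Q_{V_j+U_j}$ on
$Z_j$, so that $\ind(V+U_j)\ge\nu_j$ for any $j$. This gives (iii). \qed

\section{The case $V\ge0$ and $n\ge2m$}\label{s:boggio}

In this section and in the next one $V$ satisfies the assumptions of Theorem
\ref{t:positive} with $\rho=1$. We first show that, if $V\ge0$, stability improves
when the compact set is enlarged.

\begin{lemma}\label{l:improve}
Let $n\ge2m$ and assume condition {\rm (i)}. Then there is $c=c(m,n,\Lambda)>0$ such
that
\[
Q_V(\psi)\ge c\|\psi\|^2_{H^m(B_4)}\qquad
\text{for any }\psi\in C^\infty_c(\R^n\setminus\overline B_2)\, .
\]
\end{lemma}

\begin{proof}
The polynomials $P_\ell$ are even. By \eqref{eq:form}, the Kelvin transform
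$\psi\mapsto|x|^{2m-n}\psi(x/|x|^2)$ therefore carries $Q_V$ into $Q:=Q_{V^*}$, where
$V^*(x):=|x|^{-4m}V(x/|x|^2)$ is nonnegative in $B_1$. So we know that
\begin{equation}\label{eq:ball}
\int V^*\varphi^2\le E(\varphi)
\end{equation}
for $\varphi\in C^\infty_c(B_1\setminus\{0\})$, and we have to prove that
\begin{equation}\label{eq:goal}
\|\psi\|^2_{H^m(B_{1/2}\setminus\overline B_{1/4})}\le CQ(\psi)\qquad
\text{for any }\psi\in C^\infty_c(B_{1/2}\setminus\{0\})\, .
\end{equation}
Let $\eta\in C^\infty_c(B_2)$ equal $1$ in $B_1$. We average over dyadic scales as in
\cite[proof of Theorem 3.1]{FF}: the functions
$\eta_k(x):=\frac1k\sum_{j=k}^{2k-1}\eta(2^jx)$ equal $1$ near the origin and satisfy
$E(\eta_k)\le C/k$, since $n\ge2m$. Hence $C^\infty_c(B_1\setminus\{0\})$ is dense in
$H^m_0(B_1)$, and by Fatou's Lemma \eqref{eq:ball} holds on all of $H^m_0(B_1)$.

Let $G_R$ and $\Theta_R$ be as in Proposition \ref{p:boggio}. For $x,y\in B_{1/2}$ we
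have $\Theta_{1/2}\le\frac14$ and $\Theta_1\ge\frac9{16}$. Thus for some
$c_0=c_0(m,n)>0$
\begin{equation}\label{eq:green}
0\le G_{1/2}(x,y)\le G_1(x,y)-c_0\qquad\text{for any } x\ne y\text{ in } B_{1/2}\, .
\end{equation}
Let $\psi$ be as in \eqref{eq:goal} and put $f:=V^*\psi$,
$g:=G_1|f|\in H^m_0(B_1)$ and $v:=G_{1/2}f\in H^m_0(B_{1/2})$. By \eqref{eq:ball},
\[
E(g)=\int V^*|\psi|g\le\Big(\int V^*\psi^2\Big)^{1/2}E(g)^{1/2}\, .
\]
Combining this with \eqref{eq:green} we obtain
\[
\int V^*\psi^2\ge E(g)=\iint G_1(x,y)|f(x)||f(y)|\,dxdy\ge E(v)+c_0\|f\|_{L^1}^2\, .
\]
Since $E(\psi,v)=\int V^*\psi^2$, it follows that
\[
Q(\psi)=E(\psi-v)+\int V^*\psi^2-E(v)\ge E(\psi-v)+c_0\|f\|_{L^1}^2\, .
\]
The Poincar\'e inequality and the bound $\|v\|_{L^1}\le C\|f\|_{L^1}$ now give
$\|\psi\|_{L^1}^2\le CQ(\psi)$.

Finally $0\le Q\le E$ on $H^m_0(B_1)$, so that
$|Q(\psi,\varphi)|^2\le Q(\psi)E(\varphi)$ for $\varphi\in H^m_0(B_1)$. In other words
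$(-\Delta)^m\psi-V^*\psi$ has norm at most $CQ(\psi)^{1/2}$ in $H^{-m}(B_1)$. As
$|V^*|\le8^{4m}\Lambda$ in $B_1\setminus\overline B_{1/8}$, Proposition
\ref{p:interior} (i) in this annulus yields \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{l:ims}
Under the assumptions of Lemma \ref{l:improve} there are $c,C>0$, depending only on
$m,n,\Lambda$, such that
\[
Q_V(\varphi)\ge c\|\varphi\|_{H^m(B_4)}^2-C\|\varphi\|_{L^2(B_4)}^2
\qquad\text{for any }\varphi\in C^\infty_c(\R^n)\, .
\]
\end{lemma}

\begin{proof}
Take smooth functions with $\chi_0^2+\chi_1^2=1$, $\chi_0\in C^\infty_c(B_3)$ and
$\chi_1=0$ near $\overline B_2$. By the Leibniz rule,
\[
Q_V(\varphi)\ge Q_V(\chi_0\varphi)+Q_V(\chi_1\varphi)
-C\|\varphi\|_{H^m(B_4)}\|\varphi\|_{H^{m-1}(B_4)}\, .
\]
The first term is at least
$c\|\chi_0\varphi\|^2_{H^m(B_4)}-\Lambda\|\varphi\|^2_{L^2(B_4)}$. The second is at
least $c\|\chi_1\varphi\|^2_{H^m(B_4)}$ by Lemma \ref{l:improve}. We conclude by
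writing $\varphi=\chi_0(\chi_0\varphi)+\chi_1(\chi_1\varphi)$ and interpolating the
$H^{m-1}$ norm.
\end{proof}

\section{The case of scale invariant bounds}\label{s:carleman}

We say that a measurable function $F$ on $\cC$ is {\it $M$-bounded} if
\[
\text{either}\quad\|F\|_{L^\infty(\cC)}\le M\, ,\qquad\text{or}\quad n<2m
\quad\text{and}\quad\sup_{s\in\R}\int_{\{|t-s|<1\}}|F|\le M\, .
\]
Under condition (ii) or (iii) of Theorem \ref{t:positive}, $\widetilde V$ is
$M$-bounded with $M=M(m,n,\Lambda)$. This is clear for (ii). For (iii),
$|\widetilde V|\le8^{2m}\Lambda$ in $\{t<\log8\}$, and the rest follows by testing
\eqref{eq:form} with translates of a fixed cutoff function of $t$ and using
$\widetilde V\ge-\Lambda$ in $\{t>0\}$.

\begin{lemma}\label{l:carleman}
Let $F\ge0$ be a bounded function which is $M$-bounded. Then:
\begin{itemize}
\item[(i)] for any $\eps>0$ there is $C=C(m,n,M,\eps)$ such that
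$\|F^{1/2}w\|\le\eps\|w\|_{H^m}+C\|w\|$ for any $w\in H^m(\cC)$;
\item[(ii)] there is $\tau=\tau(m,n,M)>0$, with $\tau+h\in\N+\frac12$, such that
$F^{1/2}(P^\tau)^{-1}F^{1/2}$ has norm at most $\frac14$ on $L^2(\cC)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\|F\|_\infty\le M$, then (i) is trivial and (ii) follows from Lemma
\ref{l:symbol} (iii). Suppose therefore that $n<2m$, that is $h>0$. Then (i) follows
from the compact embedding $H^m(\cO)\subset L^\infty(\cO)$, by summing over the
integer translates of $\cO$.

To prove (ii), recall that $(-\Delta)^m$ has the fundamental solution
$\Gamma(|x|)$, where $\Gamma(r)=c\,r^{2h}$ for $n$ odd and
$\Gamma(r)=c\,r^{2h}\log r$ for $n$ even. The Taylor coefficients of $(1-z)^h$, and
those of $(1-z)^h\log(1-z)$ for integer $h$, are $O(j^{-h-1})$. Hence for complex
$z$ with $|z|\le1$
\[
\Gamma(|1-z|)=\sum_{j,k\ge0}c_{jk}z^j\bar z^k\, ,\qquad
\delta_d:=\sum_{j+k>d}|c_{jk}|\to0\quad\text{as } d\to\infty\, .
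\]
For any complex $z$ put $R_d(z):=\Gamma(|1-z|)-\sum_{j+k\le d}c_{jk}z^j\bar z^k$. We
claim that
\begin{equation}\label{eq:kernel}
|z|^{-d-\frac12}|R_d(z)|\le\eps_d\min\{|z|,|z|^{-1}\}^{1/2}\, ,\qquad
\text{with }\eps_d\to0\, .
\end{equation}
For $|z|\le1$ this follows from $|R_d(z)|\le\delta_d|z|^{d+1}$. For $|z|\ge1$ and
$l<d$ we have $|z|^{-d}|R_d(z)|\le|z|^{-d}|R_l(z)|+\delta_l$. The function $R_l$ is
continuous, has polynomial growth and is bounded by $\delta_l$ on the unit circle.
Thus $\limsup_{d\to\infty}\sup_{|z|\ge1}|z|^{-d}|R_d(z)|\le2\delta_l$ for any $l$, and
\eqref{eq:kernel} follows.

Let $d\ge2h$, $x=e^t\theta$, $y=e^{t'}\theta'$ and $z:=e^{t-t'+i\gamma}$, where
$\gamma$ is the angle between $\theta$ and $\theta'$. Then $|x-y|=|y||1-z|$, and
$\Gamma(|x-y|)-|y|^{2h}\Gamma(|1-z|)$ is a polynomial in $x$ of degree at most $2h$.
So $\Gamma(|x-y|)$ minus its Taylor polynomial of degree $d$ at $x=0$ equals
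$|y|^{2h}R_d(z)$. If $\varphi\in C^\infty_c(\R^n\setminus\{0\})$, its Taylor polynomial
at $0$ vanishes, and therefore
\[
\varphi(x)=\int_{\R^n}|y|^{2h}R_d(z)\,(-\Delta)^m\varphi(y)\,dy\, .
\]
With $\tau:=d+\frac12-h$ and $w:=e^{-\tau t}T\varphi$ this reads
\[
w(t,\theta)=\int_\cC|z|^{-d-\frac12}R_d(z)\,P^\tau w(t',\theta')\,dt'd\theta'\, .
\]
By density and \eqref{eq:kernel}, $(P^\tau)^{-1}$ has an integral kernel bounded by
$\eps_de^{-|t-t'|/2}$. The Schur test with respect to the measure $F\,dt\,d\theta$
bounds the norm in (ii) by $CM\eps_d$. It remains to take $d$ large.
\end{proof}

The next lemma gives a doubling inequality up to finitely many linear conditions.
It is essential that their number does not depend on $R$.

\begin{lemma}\label{l:doubling}
Let $V\in L^\infty_{\rm loc}(\R^n)$, with $|V|\le M$ in $B_5$ and $\widetilde V$
$M$-bounded. For $R>5$ let $\mathcal U_R$ be the space of all $u\in H^m_0(B_R)$ which
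solve $(-\Delta)^mu=Vu$ in $B_R\setminus\overline B_1$. There are $k_0$ and $C$,
depending only on $m,n,M$, such that
\[
\|u\|_{L^2(B_5)}\le C\|u\|_{L^2(B_4)}
\]
on a subspace of $\mathcal U_R$ of codimension at most $k_0$.
\end{lemma}

\begin{proof}
Let $F:=|\widetilde V|$ in $\{0<t<\log R\}$ and $F:=0$ elsewhere. Take $\tau$ from
Lemma \ref{l:carleman} (ii). By Lemma \ref{l:carleman} (i) we can fix $L\ge L_\tau$,
depending only on $m,n,M$, such that
\begin{equation}\label{eq:high}
\|F^{1/2}\psi\|\le\tfrac18\|\psi\|_{H^m}\qquad\text{whenever }\Pi_L\psi=0\, .
\end{equation}
For $u\in\mathcal U_R$, each $(Tu)_\ell$ solves an ordinary differential equation of
order $2m$ in $(0,\log R)$ with right hand side in $L^2$. So it is of class $H^{2m}$
up to $t=\log R$. We require that for $\ell\le L$ all its derivatives of order less
than $2m$ vanish at $t=\log R$. The number $k_0$ of these linear conditions depends
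only on $m,n,L$.

Extend such a $u$ by zero. Let $\chi$ be smooth and radial, with $\chi=0$ in $B_2$ and
$\chi=1$ outside $B_3$, and put $w:=e^{-\tau t}T(\chi u)\in H^m(\cC)$. Then
\begin{equation}\label{eq:w}
P^\tau w=f:=\widetilde Vw+g\qquad\text{in }\{t<\log R\}\, ,
\end{equation}
where the commutator term $g$ is supported in $\{\log2\le t\le\log3\}$. By
Proposition \ref{p:interior} (ii), $\|g\|\le C\|u\|_{L^2(B_4)}$. Note that
$f\in L^2(\cC)$, and let $v:=(P^\tau)^{-1}f$.

The conditions imposed at $t=\log R$ ensure that $P^\tau\Pi_Lw=\Pi_Lf$ on the whole
cylinder. Hence $\Pi_Lw=\Pi_Lv$, that is
\[
w=v+w'-v'\, ,\qquad w':=(1-\Pi_L)w\, ,\quad v':=(1-\Pi_L)v\, .
\]
Since $w'$ vanishes for $t>\log R$, it is an admissible test function in
\eqref{eq:w}. By Lemma \ref{l:symbol} (i) we get
$\frac12\|w'\|_{H^m}^2\le\int fw'$, and likewise
$\frac12\|v'\|_{H^m}^2\le\int fv'$. By \eqref{eq:high} we deduce
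\begin{equation}\label{eq:high2}
\|w'\|_{H^m}+\|v'\|_{H^m}\le\tfrac12\|F^{1/2}w\|+4\|g\|\, .
\end{equation}
Lemmas \ref{l:carleman} and \ref{l:symbol} (iii) give
$\|F^{1/2}v\|\le\frac14\|F^{1/2}w\|+C\|g\|$. Using \eqref{eq:high} once more we find
\[
\|F^{1/2}w\|\le\big(\tfrac14+\tfrac1{16}\big)\|F^{1/2}w\|+C\|g\|\, ,
\]
so that $\|F^{1/2}w\|\le C\|g\|$. By Lemma \ref{l:carleman} (i) and duality,
$\|f\|_{H^{-m}}\le C\|g\|$, and hence $\|v\|_{H^m}\le C\|g\|$. Together with
\eqref{eq:high2} this gives $\|w\|\le C\|g\|$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t:positive} and Corollaries
\ref{c:sharp}--\ref{c:nonlinear}}\label{s:end}

{\it Proof of Theorem \ref{t:positive}.} By scaling we may take $\rho=1$. All
constants below depend only on $m,n,\Lambda$. Since the embedding
$H^m(B_4)\subset L^2(B_4)$ is compact, a subspace of $H^m(B_4)$ on which
\begin{equation}\label{eq:reverse}
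\|u\|_{H^m(B_4)}\le C\|u\|_{L^2(B_4)}
\end{equation}
has dimension bounded in terms of $m$, $n$ and $C$. Let $Z\subset C^\infty_c(B_R)$,
$R>5$, be a finite dimensional space on which $Q_V$ is negative definite.

Suppose first that (i) holds and $n\ge2m$. By Lemma \ref{l:ims}, restriction to
$B_4$ is injective on $Z$ and \eqref{eq:reverse} holds on $Z$. This bounds $\dim Z$.

For $n<2m$ condition (i) is contained in (iii). So it remains to treat (ii) and
(iii), where $\widetilde V$ is $M$-bounded. We subtract from $V$ a small constant
$\delta>0$ in $B_R$. For $\delta$ small, $Q_V$ is still negative definite on $Z$, and
$M$ and $\sup_{B_5}|V|$ increase at most by $1$. Now $Q_V$ is coercive on
$X_R:=H^m_0(B_R\setminus\overline B_1)$. For $z\in Z$ let $z_0\in X_R$ satisfy
$Q_V(z-z_0,\varphi)=0$ for all $\varphi\in X_R$. Then $z-z_0\in\mathcal U_R$ and
$Q_V(z-z_0)=Q_V(z)-Q_V(z_0)<0$ if $z\ne0$. By Lemma \ref{l:doubling} we obtain a space
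$Z'\subset\mathcal U_R$, with $\dim Z'\ge\dim Z-k_0$, on which $Q_V$ is negative
definite and $\|u\|_{L^2(B_5)}\le C\|u\|_{L^2(B_4)}$.

Let $\eta\in C^\infty_c(B_5)$, $0\le\eta\le1$, equal $1$ in $B_4$. For $u\in Z'$ we have
$(1-\eta^{2m})u\in X_R$ and hence
\[
Q_V(u,\eta^{2m}u)=Q_V(u)\le0\, .
\]
By Proposition \ref{p:interior} (iii) this gives
$\|D^mu\|_{L^2(B_4)}\le C\|u\|_{L^2(B_5)}$, so \eqref{eq:reverse} holds on $Z'$. An
element of $Z'$ which vanishes in $B_4$ belongs to $X_R$, where $Q_V\ge0$, and so it is
zero. Therefore $\dim Z'$ is bounded, and so is $\dim Z$. \qed

\bigskip

{\it Proof of Corollaries \ref{c:sharp}--\ref{c:nonlinear}.} Suppose that
$\ind(V)<\infty$ and take a negative subspace of maximal dimension. Then $V$ is
stable outside any compact set containing the supports of its elements, since
otherwise the subspace could be enlarged. The converse holds for bounded $\omega$ by
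Theorem \ref{t:positive} (ii) and it fails for unbounded $\omega$ by Theorem
\ref{t:counter}. For $V=f'(u)\ge0$ it holds by Theorem \ref{t:positive} (i). \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{proposition}{0}

We state here the classical results used above. The first one is a special case of
Protter's unique continuation theorem.

\begin{proposition}[\cite{Pr}]\label{p:ucp}
Let $\Omega\subseteq\R^n$ be open and connected and let $u,V\in C^\infty(\Omega)$
satisfy $(-\Delta)^mu=Vu$. If $u$ vanishes on a nonempty open set, then $u\equiv0$.
\end{proposition}

The second one is Boggio's formula, after a change of the variable of integration.

\begin{proposition}[{\cite[Lemma 2.27]{GGS}}]\label{p:boggio}
The Green function of $(-\Delta)^m$ in $B_R$ with Dirichlet boundary conditions is
\[
G_R(x,y)=k_{m,n}\int_0^{\Theta_R(x,y)}\frac{\sigma^{m-1}\,d\sigma}{(|x-y|^2+\sigma)^{n/2}}\, ,
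\quad\Theta_R(x,y):=\frac{(R^2-|x|^2)(R^2-|y|^2)}{R^2}\, ,
\]
where $k_{m,n}>0$ depends only on $m$ and $n$.
\end{proposition}

The last one collects standard interior estimates.

\begin{proposition}\label{p:interior}
Let $\Omega'\Subset\Omega$ be bounded open sets, $|V|\le M$ in $\Omega$,
$u\in H^m(\Omega)$ and $f:=(-\Delta)^mu-Vu$. Let $\eta\in C^\infty_c(\Omega)$,
$0\le\eta\le1$. With constants depending only on $m,n,M,\Omega,\Omega',\eta$ we have:
\begin{itemize}
\item[(i)] $\|u\|_{H^m(\Omega')}\le C\big(\|f\|_{H^{-m}(\Omega)}+\|u\|_{L^1(\Omega)}\big)$;
\item[(ii)] $\|u\|_{H^{2m}(\Omega')}\le C\|u\|_{L^2(\Omega)}$ if $f=0$;
\item[(iii)] $E(u,\eta^{2m}u)\ge\frac12\int\eta^{2m}|D^mu|^2-C\|u\|^2_{L^2(\Omega)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Item (ii) is the interior $L^2$ estimate for $(-\Delta)^m$. For (i), let
$u_1\in H^m_0(\Omega)$ solve $(-\Delta)^mu_1=f$, so that $(-\Delta)^m(u-u_1)=Vu$.
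Finitely many applications of the local $L^p$--$L^q$ estimates for $(-\Delta)^m$ raise
the integrability of $u$ from $L^1$ to $L^2$, and the $L^2$ estimate concludes. Item
(iii) follows from the Leibniz rule and from
\[
\int\eta^{2j}|D^ju|^2\le\eps\int\eta^{2m}|D^mu|^2+C_\eps\|u\|^2_{L^2(\Omega)}\, ,
\qquad 1\le j<m\, ,
\]
which is obtained by integration by parts and induction.
\end{proof}

\end{document}
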